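\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Compactness for Strichartz\\ Maximizing Sequences on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adekoya and Albert found a sharp condition under which maximizing sequences for the $L^4$ Strichartz inequality on $[0,B]\times\mathbb T$ are precompact up to translations in Fourier space. We give a short, self-contained proof of their theorem. Compactness follows from a single bound on the Fourier tail of a near-maximizer. That bound is obtained by applying the Strichartz inequality to every block of $N$ consecutive frequencies and summing over the blocks.
\end{abstract}

\section{Introduction}

This note concerns the best constant $J_{B,1}$ in the Strichartz inequality
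\begin{equation}\label{strich}
W_B(u):=\int_0^B\int_{\mathbb T}|T_tu(x)|^4\,dx\,dt\le J_{B,1}\|u\|_{L^2(\mathbb T)}^4,
\end{equation}
where $B>0$, $\mathbb T=\mathbb R/(2\pi\mathbb Z)$, and $T_t=e^{it\partial_x^2}$. The finiteness of $J_{B,1}$ goes back to Zygmund \cite{Z} and Bourgain \cite{Bo}. Adekoya and Albert \cite{AA} proved that $J_{B,1}\ge B/\pi$, and that the inequality is strict exactly when all maximizing sequences are precompact up to translations in Fourier space. They deduced the existence and stability of ground states for a periodic dispersion-managed Schr\"odinger equation. Herr, Hundertmark, Marzuola and Van Hoose \cite{HHMV}, who refer to \cite{AA} for existence, have recently shown that these ground states are analytic when the period is large.

The proof in \cite{AA}, which is the only one we know of, adapts Kunze's argument for the line \cite{K} and rests on the concentration-compactness lemma of Lions \cite{L}. One family of estimates excludes vanishing. Splitting is excluded by expanding $W_B$ on a sum of separated pieces and estimating seven cross terms. A decomposition into high and low frequencies then gives convergence.

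Here these steps are replaced by one inequality. Suppose that $J_{B,1}>B/\pi$ and $\|u\|_{L^2}=1$, and translate $u$ in Fourier space so that $0$ is a median of $|\hat u|^2$. We show that
\begin{equation}\label{tailintro}
\sum_{|n|\ge N}|\hat u(n)|^2\le 2\,\frac{J_{B,1}-W_B(u)+\epsilon_N}{J_{B,1}-B/\pi},
\end{equation}
where $\epsilon_N\to0$ independently of $u$. The proof uses the Cauchy--Schwarz inequality and a count of the intervals that contain four given integers. It needs no division into vanishing and splitting, and no estimates of cross terms.

Several of the ingredients are borrowed. The Fourier expansion of $W_B$, with its resonant part separated off, is in \cite[Lemma 3.3]{AA}. The plan of replacing concentration compactness by a direct tail bound is due to Hundertmark and Lee \cite{HL}. They treat the analogous problems on the line and the lattice, by cutting a function into three pieces and applying refined multilinear estimates. Averaging over all positions of a window is the sliding method of mathematical physics, as in Conlon, Lieb and Yau \cite{CLY}. Our use of a median imitates the symmetrization inequalities of probability theory \cite[Section V.5]{F}. No result from any of these sources is assumed in the proof.

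Section \ref{sec:notation} fixes notation and states the theorem. Section \ref{sec:prelim} proves two lemmas, the second of which gives \eqref{tailintro}, and Section \ref{sec:proof} deduces the theorem from them. Section \ref{sec:existence} shows that both cases of the theorem occur.

\section{Notation and statement of the main result}\label{sec:notation}

We write $\|u\|$ for the norm in $L^2(\mathbb T)$ and use the unitary Fourier transform, so that
$$
T_tu(x)=\frac1{\sqrt{2\pi}}\sum_n\hat u(n)e^{i(nx-n^2t)},\qquad \|u\|^2=\sum_n|\hat u(n)|^2 .
$$
Indices of summation run over $\mathbb Z$ unless otherwise indicated. For $I\subset\mathbb Z$, let $P_Iu$ be the function with Fourier coefficients $\mathbf 1_I\hat u$. Multiplication by $e^{ikx}$, with $k\in\mathbb Z$, translates $\hat u$ by $k$.

Let $J_{B,1}=\sup\{W_B(u):\|u\|=1\}$. A \emph{maximizer} is a unit vector attaining this supremum, and a \emph{maximizing sequence} is a sequence of unit vectors $u_j$ with $W_B(u_j)\to J_{B,1}$. The following is \cite[Theorem 2.1]{AA}.

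\begin{thm}[Adekoya--Albert]\label{main}
Let $B>0$.
\begin{enumerate}
\item[(i)] Suppose $J_{B,1}>B/\pi$. For every maximizing sequence $\{u_j\}$ there are integers $k_j$ such that a subsequence of $\{e^{ik_jx}u_j\}$ converges in $L^2(\mathbb T)$ to a maximizer. In particular, a maximizer exists.
\item[(ii)] One always has $J_{B,1}\ge B/\pi$.
\item[(iii)] Suppose $J_{B,1}=B/\pi$. Then there is a maximizing sequence $\{w_j\}$ such that, for every choice of real numbers $\theta_j$, the sequence $\{e^{i\theta_jx}w_j\}$ has no convergent subsequence in $L^2(0,2\pi)$.
\end{enumerate}
\end{thm}

We fix $B$ and measure everything from the threshold $B/\pi$, by setting
$$
Q(u)=W_B(u)-\frac B\pi\|u\|^4,\qquad m=J_{B,1}-\frac B\pi .
$$
By homogeneity,
\begin{equation}\label{Qm}
Q(u)\le m\|u\|^4\qquad\text{for all }u\in L^2(\mathbb T).
\end{equation}

\section{Preliminary results}\label{sec:prelim}

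For $p,l\in\mathbb Z$ and a trigonometric polynomial $u$, put
$$
S_{p,l}(u)=\sum_n\hat u(n)\,\overline{\hat u(n+p)}\,\overline{\hat u(n+l)}\,\hat u(n+p+l).
$$
Put also
$$
c_{0,0}=-\frac B{2\pi},\qquad c_{p,l}=\frac1{2\pi}\int_0^Be^{-2iplt}\,dt\quad\text{if }pl\ne0,
$$
and $c_{p,l}=0$ in the remaining cases. Since $|c_{p,l}|\le1/(2\pi|pl|)$ when $pl\neq0$, we have $c\in\ell^2(\mathbb Z^2)$.

\begin{lemma}\label{expansion}
For every trigonometric polynomial $u$,
\begin{equation}\label{QS}
Q(u)=\sum_{p,l}c_{p,l}S_{p,l}(u)\qquad\text{and}\qquad\sum_{p,l}|S_{p,l}(u)|^2\le\|u\|^8 .
\end{equation}
Moreover $J_{B,1}<\infty$, and $W_B$ is continuous on $L^2(\mathbb T)$ and invariant under multiplication by $e^{ikx}$ for $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
Expand $|T_tu|^4$ and integrate in $x$. Since $n^2+(n+p+l)^2-(n+p)^2-(n+l)^2=2pl$, the result is
$$
W_B(u)=\frac1{2\pi}\sum_{p,l}S_{p,l}\int_0^Be^{-2iplt}\,dt .
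$$
We have $S_{p,0}=S_{0,p}=\sum_n|\hat u(n)\hat u(n+p)|^2$, and these numbers add up over $p$ to $\|u\|^4$. The terms with $pl=0$ therefore contribute $\frac B{2\pi}(2\|u\|^4-S_{0,0})$, which gives the formula for $Q$. By Cauchy--Schwarz, $|S_{p,l}|\le S_{p,0}$, and symmetrically $|S_{p,l}|\le S_{0,l}$. Hence $\sum|S_{p,l}|^2\le\sum S_{p,0}S_{0,l}=\|u\|^8$.

It follows from \eqref{QS} that $W_B(u)\le(B/\pi+\|c\|_{\ell^2})\|u\|^4$ for trigonometric polynomials. By density, the linear map $u\mapsto T_tu$ is bounded from $L^2(\mathbb T)$ to $L^4([0,B]\times\mathbb T)$, so $J_{B,1}$ is finite and $W_B$ is continuous. Translating $\hat u$ leaves each $S_{p,l}$ unchanged, and the invariance follows by continuity.
\end{proof}

Say that $u$ is \emph{centered} if
$$
\|u\|\le1,\qquad\sum_{n<0}|\hat u(n)|^2\le\frac12,\qquad\sum_{n>0}|\hat u(n)|^2\le\frac12 .
$$
Every unit vector can be centered: multiply it by $e^{-ikx}$, where $k$ is the least integer with $\sum_{n\le k}|\hat u(n)|^2\ge\frac12$.

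\begin{lemma}\label{tail}
Suppose $m>0$. There are numbers $\epsilon_N\to0$ such that for all centered $u$ and all $N\in\mathbb N$,
\begin{equation}\label{tailbound}
\frac m2\sum_{|n|\ge N}|\hat u(n)|^2\le m-Q(u)+\epsilon_N .
\end{equation}
\end{lemma}

\begin{proof}
The Fourier partial sums of a centered function are centered, and both sides of \eqref{tailbound} are continuous in $u$. So we may assume that $u$ is a trigonometric polynomial. Let $I$ range over all sets of $N$ consecutive integers.

The set $\{n,n+p,n+l,n+p+l\}$ has diameter $|p|+|l|$, so it lies in exactly $\max\{0,N-|p|-|l|\}$ of the sets $I$. Hence
$$
S_{p,l}(u)-\frac1N\sum_IS_{p,l}(P_Iu)=\min\Big\{1,\frac{|p|+|l|}N\Big\}\,S_{p,l}(u).
$$
Multiply by $c_{p,l}$ and sum. By \eqref{QS} and Cauchy--Schwarz,
\begin{equation}\label{slide}
Q(u)-\frac1N\sum_IQ(P_Iu)\le\epsilon_N:=\bigg(\sum_{p,l}|c_{p,l}|^2\min\Big\{1,\frac{|p|+|l|}N\Big\}^2\bigg)^{1/2},
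\end{equation}
and $\epsilon_N\to0$ by dominated convergence.

Now apply \eqref{Qm} to each $P_Iu$:
$$
\frac1N\sum_IQ(P_Iu)\le\frac mN\sum_I\|P_Iu\|^4=m\sum_n|\hat u(n)|^2\bigg(\frac1N\sum_{I\ni n}\|P_Iu\|^2\bigg).
$$
The average in parentheses is at most $1$. If $|n|\ge N$ it is at most $\frac12$, because every $I$ containing $n$ then lies strictly on one side of $0$. Thus the right-hand side is at most $m-\frac m2\sum_{|n|\ge N}|\hat u(n)|^2$. Together with \eqref{slide}, this proves \eqref{tailbound}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We begin with (i). Choose $k_j$ so that $v_j=e^{ik_jx}u_j$ is centered. Then $\|v_j\|=1$ and $Q(v_j)\to m>0$. Pass to a subsequence that converges weakly in $L^2(\mathbb T)$ to some $v$. For each $N$, Lemma \ref{tail} gives
$$
\|v\|^2\ge\sum_{|n|<N}|\hat v(n)|^2=\lim_{j\to\infty}\sum_{|n|<N}|\hat v_j(n)|^2\ge1-\frac{2\epsilon_N}m .
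$$
Letting $N\to\infty$ gives $\|v\|\ge1$, so $\|v\|=1$ and the convergence is strong. Since $W_B$ is continuous, $v$ is a maximizer.

For (ii), take the lacunary unit vectors
$$
w_j(x)=\frac1{\sqrt{2\pi j}}\sum_{r=1}^je^{i2^rx}.
$$
A sum of two powers of $2$ determines its summands up to order. So if $n$, $n+p$, $n+l$ and $n+p+l$ are all powers of $2$, then $pl=0$. By \eqref{QS},
$$
Q(w_j)=c_{0,0}S_{0,0}(w_j)=-\frac B{2\pi j}\to0,
$$
and therefore $m\ge0$.

In case (iii) we have $m=0$, so $\{w_j\}$ is a maximizing sequence. Suppose that $e^{i\theta_jx}w_j$ converges along a subsequence. Along a further subsequence the fractional parts of the $\theta_j$ converge, and then $e^{i\lfloor\theta_j\rfloor x}w_j$ converges in $L^2(\mathbb T)$ as well. These are unit vectors whose Fourier coefficients are all at most $j^{-1/2}$. Their limit would have norm $1$ and no nonzero Fourier coefficient, which is impossible. \qed

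\bigskip
\noindent{\it Remark.} The error in \eqref{tailintro} has an explicit bound that does not depend on $B$. In \eqref{slide}, the minimum is at most $\min\{1,|p|/N\}+\min\{1,|l|/N\}$, so the triangle inequality gives
$$
\epsilon_N\le\frac1\pi\bigg(\sum_{p\ne0}\min\{p^{-2},N^{-2}\}\bigg)^{1/2}\bigg(\sum_{l\ne0}l^{-2}\bigg)^{1/2}\le\frac1\pi\cdot\frac2{\sqrt N}\cdot\frac\pi{\sqrt3}=\frac2{\sqrt{3N}} .
$$

\section{Existence of maximizers}\label{sec:existence}

The proof is now complete. To illustrate the theorem, we read off from \eqref{QS} two examples from \cite[Section 5]{AA}.

If $B$ is a multiple of $\pi$, then $c_{0,0}$ is the only nonzero coefficient. Thus $Q(u)=-\frac B{2\pi}\sum_n|\hat u(n)|^4$, first for trigonometric polynomials and then for all $u$ by continuity. This is negative for $u\ne0$. By part (ii) of the theorem, $J_{B,1}=B/\pi$, and there is no maximizer.

On the other hand, let $\hat w(0)=1$ and $\hat w(\pm1)=z$, with all other coefficients zero. Then
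$$
Q(w)=4\operatorname{Re}(c_{1,1}z^2)-\frac B{2\pi}(1+2|z|^4),\qquad|c_{1,1}|=\frac{|\sin B|}{2\pi}.
$$
Choosing $z$ with $|z|^4=\frac12$ and $c_{1,1}z^2\ge0$ gives $Q(w)=(\sqrt2\,|\sin B|-B)/\pi$. This is positive for $0<B\le1.39$, so part (i) applies for these $B$. Adekoya and Albert extend the range to about $2.6$ by a computer calculation with five modes.

\end{document}
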